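# A short proof of the fixed-point theorem for discounted repeated games with vector losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamble, Loiseau and Walrand proved that the Pareto frontier of the losses a player can guarantee in a discounted repeated game is the unique, globally attracting fixed point of a set-valued dynamic programming operator, and that stationary strategies attain it. We give a short elementary proof of the full theorem. One cycle of three inclusions shows that the set of guarantees is closed, convex and fixed by the operator, and it also produces the optimal strategies. The same method reduces the discretization term in their error bound for finite-state strategies from order $1/(N(1-\beta)^2)$ to $1/(N(1-\beta))$.

## 1. The theorem

Alice and Bob have finite nonempty action sets $A$ and $B$. At each stage $t=1,2,\dots$ they simultaneously choose $a_t\in A$ and $b_t\in B$, and Alice incurs the loss $r(a_t,b_t)\in\mathbb R^K$. A strategy assigns a mixed action to every finite history of action pairs. The discount factor is $\beta\in[0,1)$. As in [KLW], we shift and scale the losses so that $r(a,b)\in[0,1-\beta]^K$.

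Put $Q=[0,1]^K$ and $\mathbf 1=(1,\dots,1)$. For a mixed action $\alpha\in\Delta(A)$, put $r(\alpha,b)=\sum_a\alpha(a)r(a,b)$. Inequalities, maxima, minima and suprema of vectors are **coordinatewise**.

The worst-case loss of a strategy $\sigma$ of Alice is
$$
g(\sigma)=\sup_\tau\ \mathbb E_{\sigma,\tau}\sum_{t\ge1}\beta^{t-1}r(a_t,b_t)\ \in Q ,
$$
where $\tau$ ranges over all strategies of Bob. He may thus use a different strategy for each coordinate. We say that $\sigma$ *guarantees* $x$ if $g(\sigma)\le x$. Let $W$ be the set of all the vectors $g(\sigma)$.

Write $\Lambda S$ for the set of minimal elements of a set $S$. For $S\subseteq Q$, define its upset by
$$
{\uparrow}S=\{x\in Q: x\ge s\text{ for some }s\in S\}.
$$
The *optimal frontier* is $V^\infty=\Lambda W$.

Let $\mathcal F$ be the family of nonempty $V\subseteq Q$ such that $\Lambda V=V$ and ${\uparrow}V$ is closed and convex. Put $d(U,V)=h({\uparrow}U,{\uparrow}V)$, where $h$ is the Hausdorff distance for the sup norm. The dynamic programming operator is $\Phi(V)=\Lambda\Psi(V)$, where
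$$
\Psi(V)=\Big\{\max_{b\in B}\sum_{a\in A}\alpha(a)\big[r(a,b)+\beta R(a,b)\big]\ :\ \alpha\in\Delta(A),\ R:A\times B\to V\Big\}\subseteq Q .
$$

**Theorem 1** (Kamble, Loiseau and Walrand).

**(a)** $\Phi$ maps $\mathcal F$ into $\mathcal F$, and $d(\Phi U,\Phi V)\le\beta\, d(U,V)$ for all $U,V\in\mathcal F$.

**(b)** $V^\infty$ belongs to $\mathcal F$ and is the unique fixed point of $\Phi$ in $\mathcal F$. For every $V\in\mathcal F$ and $n\ge0$, we have $d(\Phi^nV,V^\infty)\le\beta^n$.

**(c)** For every $v\in V^\infty$ one can choose $\alpha_v\in\Delta(A)$ and points $q(v,b)\in V^\infty$ such that
$$
v=\max_{b\in B}\big[r(\alpha_v,b)+\beta q(v,b)\big].
$$
For any such choices and any $v_1\in V^\infty$, the strategy that plays $\alpha_{v_t}$ at stage $t$ and sets $v_{t+1}=q(v_t,b_t)$ guarantees $v_1$.

This comprises Theorems 1–3 of [KLW], together with their invariance and contraction statements. Numbering and quoted bounds refer to the arXiv version.

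## 2. Previous work and what is new

**The known proof.** The only proof of Theorem 1 that I know is the original one. It rests on seven auxiliary results (Lemmas 1–5 and Propositions 1–2 of [KLW]), and proceeds as follows.

1. The space $(\mathcal F,d)$ is shown to be compact, using the compactness of the space of closed subsets of the cube.
2. A convexity notion for frontiers, "p-convexity", is developed to show that $\Phi$ preserves $\mathcal F$.
3. A second description of $d$ is established and used to prove contraction. Banach's theorem then gives a fixed point.
4. A truncation argument identifies this fixed point with $V^\infty$.
5. Another truncation argument verifies the stationary strategies.

**Related results.** If the coordinates are viewed as states known only to Bob, Alice becomes the uninformed player in a game with incomplete information. The dual game gives recursive optimal strategies for that player by way of the minimax theorem and convex duality [DM, S, LS]. Set-valued fixed-point equations are also known for turn-based multi-objective stopping games [CFKSW] (see also [BF]) and for multi-objective Markov decision processes [FKNR].

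**What is new.** We start from the set $G={\uparrow}W$ of guarantees, without knowing that it is closed or convex. For a one-step operator $T$ defined by linear inequalities, and for the closed convex hull $C$ of $G$, we prove
$$
G\subseteq C\subseteq T(C)\subseteq G .
$$
This exhibits $G$ itself as the fixed point, so items 1 and 4 and Banach's theorem are no longer needed. Item 2 reduces to the fact that a projection of a compact convex set is compact and convex. Item 5 is the telescoping sum that proves the last inclusion.

The proof uses no topology on strategies, no minimax theorem and no fixed-point theorem. Compactness is used only in finite dimensions.

Section 4 is not needed for Theorem 1. It applies the same method to the approximation scheme of [KLW] and obtains a sharper bound for the same finite-state strategies.

**Borrowed ideas.** Splitting a strategy into a first move and continuations, and rebuilding a strategy from promised payoffs, is the factorization and self-generation method of Abreu, Pearce and Stacchetti [APS]. Applying self-generation to a closure or a convex hull is a familiar device for equilibrium payoff sets [APS, MS]. The averaging over Alice's action and the contraction estimate below also appear in [KLW]. The contribution here is to show that these elementary steps alone give the whole theorem. No result from these sources is assumed.

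## 3. Proof of Theorem 1

Let $S\subseteq\mathbb R^K$. A *witness in $S$* for a vector $x$ consists of a mixed action $\alpha\in\Delta(A)$ and points $y_b\in S$, one for each $b\in B$, such that
$$
x\ \ge\ r(\alpha,b)+\beta y_b\qquad\text{for all }b\in B. \tag{1}
$$
Define
$$
T(S)=\{x\in Q: x\text{ has a witness in }S\}.
$$
Let $\mathcal C$ be the family of nonempty closed convex sets $C\subseteq Q$ with ${\uparrow}C=C$.

If $C\subseteq Q$ is nonempty, closed and convex, then $T(C)\in\mathcal C$. Indeed, $T(C)$ contains $\mathbf 1$ and equals its upset. It is also the projection of the compact convex subset of $Q\times\Delta(A)\times C^B$ cut out by the linear inequalities (1).

**Lemma.** Let $M$ be a set of "modes". Suppose that $f:M\to[0,\infty)^K$, $q:M\times B\to M$ and mixed actions $\alpha_m$ satisfy
$$
f(m)\ \ge\ r(\alpha_m,b)+\beta f(q(m,b))\qquad\text{for all }m\in M,\ b\in B. \tag{2}
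$$
Then the strategy that plays $\alpha_{m_t}$ at stage $t$ and sets $m_{t+1}=q(m_t,b_t)$ guarantees $f(m_1)$.

In particular, if every point of a set $S\subseteq[0,\infty)^K$ has a witness in $S$, then Alice can guarantee every point of $S$.

*Proof.* Fix a strategy of Bob. Given the past and $b_t$, the action $a_t$ has law $\alpha_{m_t}$. Hence
$$
\mathbb E\,r(a_t,b_t)=\mathbb E\,r(\alpha_{m_t},b_t)\le \mathbb E f(m_t)-\beta\,\mathbb E f(m_{t+1}). \tag{3}
$$
Each expectation is a finite sum. Multiply by $\beta^{t-1}$ and sum over $t\le n$. The right side telescopes to $f(m_1)-\beta^n\,\mathbb E f(m_{n+1})\le f(m_1)$. Now let $n\to\infty$. For the last assertion, take $M=S$ and let $f$ be the identity. ∎

### Step 1. The set $G={\uparrow}W$ belongs to $\mathcal C$, and $T(G)=G$.

Let $C$ be the closed convex hull of $G$. Take a strategy $\sigma$. Let $\alpha$ be its first mixed action, and let $\sigma^{ab}$ be its continuation after the first action pair $(a,b)$.

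Fix $b$ and a coordinate $k$. Bob can open with $b$, observe $a$, and continue with a reply to $\sigma^{ab}$ that yields arbitrarily close to $g_k(\sigma^{ab})$ in coordinate $k$. Since this holds for every $k$,
$$
g(\sigma)\ \ge\ r(\alpha,b)+\beta\sum_a\alpha(a)\,g(\sigma^{ab})\qquad\text{for all }b\in B.
$$
The sum lies in $C$, so $g(\sigma)\in T(C)$. Thus $W\subseteq T(C)$. Since $T(C)$ is a closed convex upset, it contains $G$ and therefore $C$.

Every point of $T(C)$ has a witness in $C$, and we have just shown that $C\subseteq T(C)$. By the Lemma, Alice can guarantee every point of $T(C)$. Hence
$$
G\subseteq C\subseteq T(C)\subseteq G .
$$
These sets are therefore equal, which proves Step 1.

### Step 2. For $D,D'\in\mathcal C$, we have $h(T(D),T(D'))\le\beta\,h(D,D')$.

Put $\varepsilon=h(D,D')$. Let $x\in T(D)$ have the witness $(\alpha,(y_b))$ in $D$. Choose $y_b'\in D'$ within distance $\varepsilon$ of $y_b$. Each vector $r(\alpha,b)+\beta y_b'$ is at most
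$$
x'=\min(x+\beta\varepsilon\mathbf 1,\ \mathbf 1).
$$
So $x'\in T(D')$, and $\|x'-x\|_\infty\le\beta\varepsilon$. Exchanging $D$ and $D'$ completes Step 2.

### Step 3. Passing to minimal elements.

We use three identities.

**(i)** *$\Lambda{\uparrow}S=\Lambda S$ for $S\subseteq Q$.* This holds because $S\subseteq{\uparrow}S$ and every point of ${\uparrow}S$ lies above a point of $S$.

**(ii)** *${\uparrow}\Lambda D=D$ for $D\in\mathcal C$.* Given $x\in D$, minimize the sum of the coordinates over the compact set $\{y\in D:y\le x\}$. A minimizer is a minimal element of $D$ below $x$. The reverse inclusion follows from ${\uparrow}D=D$.

**(iii)** *${\uparrow}\Psi(V)=T({\uparrow}V)$ for $V\in\mathcal F$.* Suppose $x\in Q$ lies above the point of $\Psi(V)$ given by $(\alpha,R)$. Then (1) holds with $y_b=\sum_a\alpha(a)R(a,b)$, which lies in the convex set ${\uparrow}V$. Conversely, given a witness in ${\uparrow}V$, choose $R(a,b)\in V$ below $y_b$.

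By (i) and (ii), the map ${\uparrow}:\mathcal F\to\mathcal C$ is a bijection with inverse $\Lambda$. It carries $d$ to $h$ by definition. By (i) and (iii),
$$
\Phi(V)=\Lambda\,T({\uparrow}V)\qquad\text{and}\qquad V^\infty=\Lambda G .
$$
So this bijection identifies $\Phi$ with $T$, and $V^\infty$ with $G$.

Part (a) is now the inclusion $T(\mathcal C)\subseteq\mathcal C$ together with Step 2.

For (b), Step 1 says that $V^\infty\in\mathcal F$ and $\Phi V^\infty=V^\infty$. By (a),
$$
d(\Phi^nV,V^\infty)\le\beta^n d(V,V^\infty)\le\beta^n .
$$
Any fixed point in $\mathcal F$ is therefore at distance $0$ from $V^\infty$, and so equals it.

For (c), a point $v\in V^\infty\subseteq T(G)$ has a witness $(\alpha_v,(y_b))$ in $G$. By (ii), choose $q(v,b)\in V^\infty$ below $y_b$. The vector $\max_b[r(\alpha_v,b)+\beta q(v,b)]$ lies in $T(G)=G$ and is at most $v$. It equals $v$ because $v$ is minimal. The Lemma, with $M=V^\infty$ and $f$ the identity, gives the guarantee. ∎

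**Remark on the labelling of modes.** Theorem 3 of [KLW] labels modes by $\mathcal P=\{p\in Q:\min_kp_k=0\}$. The label $p$ stands for the lowest point $F(p)$ of the line $p+\mathbb R\mathbf 1$ that lies above a point of $V^\infty$. That formulation is the Lemma with $M=\mathcal P$ and $f=F$.

The required maps exist by (c). Given $p$, choose $v\in V^\infty$ below $F(p)$, play $\alpha_v$, and move to the label of $q(v,b)$. Every $w\in V^\infty$ has a label, namely $w-(\min_kw_k)\mathbf 1$.

## 4. A sharper bound for the finite-state strategies

We first restate the approximation scheme of [KLW, Section 5]. Fix an integer $N\ge1$ and let
$$
P=\{p\in\{0,\tfrac1N,\dots,1\}^K:\ \min_kp_k=0\}.
$$
Define $f_n:P\to[0,\infty)^K$ recursively, starting from $f_0(p)=p$. Let $D_n$ be the convex hull of $f_n(P)$. Let $f_{n+1}(p)$ be the lowest point of the line $p+\mathbb R\mathbf 1$ that has a witness in $D_n$. This point exists by compactness and is found by a linear program. It need not lie in $Q$. The $n$th approximate frontier is $\Lambda D_n$.

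The strategy $\pi_n$ has mode set $P$. For each $p$, fix a witness in $D_n$ for $f_{n+1}(p)$. That is, fix $\alpha_p\in\Delta(A)$ and $z_{p,b}\in\Delta(P)$ with
$$
f_{n+1}(p)\ \ge\ r(\alpha_p,b)+\beta\sum_{p'\in P}z_{p,b}(p')f_n(p')\qquad\text{for all }b\in B. \tag{4}
$$
In mode $p$, Alice plays $\alpha_p$. After seeing $b$, she draws her next mode from $z_{p,b}$.

Put $\eta_n=\dfrac{1-\beta^n}{N(1-\beta)}$. Proposition 5 of [KLW] shows that $\pi_n$ guarantees each point of $V^\infty$ up to an error
$$
\eta_n+2\beta^n+\frac{2-\beta^n-\beta^{n+1}}{N(1-\beta)^2}.
$$

**Theorem 2.**

**(a)** Started in mode $p$, the strategy $\pi_n$ guarantees $f_n(p)+\beta^n\mathbf 1$. Moreover, every point of $D_n+\beta^n\mathbf 1$ lies above a point of $V^\infty$.

**(b)** For every $x\in G$ there is $p\in P$ with $f_n(p)\le x+\eta_n\mathbf 1$.

Consequently, from a suitable initial mode, $\pi_n$ guarantees any given point of $V^\infty$ up to an error $\eta_n+\beta^n$ in each coordinate.

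*Proof.* (a) We first show by induction that
$$
f_{n+1}\le f_n+(1-\beta)\beta^n\mathbf 1. \tag{5}
$$
For $n=0$, any $\alpha$ together with $y_b=0\in D_0$ is a witness for $p+(1-\beta)\mathbf 1$. Suppose (5) holds for $n$. Replacing $f_n$ by $f_{n+1}$ on the right of (4) raises that side by at most $(1-\beta)\beta^{n+1}\mathbf 1$. So $f_{n+1}(p)+(1-\beta)\beta^{n+1}\mathbf 1$ has a witness in $D_{n+1}$. It lies on the line $p+\mathbb R\mathbf 1$, which gives (5) for $n+1$.

By (4) and (5), the function $f=f_n+\beta^n\mathbf 1$ satisfies
$$
r(\alpha_p,b)+\beta\sum_{p'}z_{p,b}(p')f(p')\ \le\ f_{n+1}(p)+\beta^{n+1}\mathbf 1\ \le\ f(p). \tag{6}
$$
Conditioning on the past actions, the modes up to time $t$, and $b_t$, we see that (3) holds for $\pi_n$. The same telescoping sum shows that $\pi_n$ guarantees $f(p)$.

Taking convex combinations of (6) over $p$ shows that every point of $D_n+\beta^n\mathbf 1$ has a witness in that set. By the Lemma, each such point lies above a point of $W$. Since $W\subseteq G={\uparrow}V^\infty$, it lies above a point of $V^\infty$.

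(b) For $n=0$, take $p=0$. Assume the claim for $n$, and let $x\in G=T(G)$ have the witness $(\alpha,(y_b))$ in $G$. Choose $p_b\in P$ with $f_n(p_b)\le y_b+\eta_n\mathbf 1$.

Round each coordinate of $x$ up to a multiple of $1/N$ to obtain $\hat x$, and put $p=\hat x-(\min_k\hat x_k)\mathbf 1\in P$. The point $\hat x+\beta\eta_n\mathbf 1$ lies on the line $p+\mathbb R\mathbf 1$ and has the witness $(\alpha,(f_n(p_b)))$ in $D_n$. Hence
$$
f_{n+1}(p)\le\hat x+\beta\eta_n\mathbf 1\le x+\big(\tfrac1N+\beta\eta_n\big)\mathbf 1=x+\eta_{n+1}\mathbf 1 .\qquad∎
$$

Theorem 2 also gives the frontier bounds of [KLW, Proposition 4], with one-sided errors $\beta^n$ and $\eta_n$ in place of $\beta^n$ and $\eta_n+\beta^n$. For an $\varepsilon$-optimal strategy it suffices to take $\beta^n\le\varepsilon/2$ and $N\ge 2/(\varepsilon(1-\beta))$. The earlier bound requires $N$ of order $1/(\varepsilon(1-\beta)^2)$.

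## References

[APS] D. Abreu, D. Pearce and E. Stacchetti, Toward a theory of discounted repeated games with imperfect monitoring, *Econometrica* 58 (1990), 1041–1063.

[BF] R. Brenguier and V. Forejt, Decidability results for multi-objective stochastic games, arXiv:1605.03811.

[CFKSW] T. Chen, V. Forejt, M. Kwiatkowska, A. Simaitis and C. Wiltsche, On stochastic games with multiple objectives, *Mathematical Foundations of Computer Science*, Springer, 2013.

[DM] B. De Meyer, Repeated games, duality and the central limit theorem, *Mathematics of Operations Research* 21 (1996), 237–251.

[FKNR] Z. Feinstein, G. Kováčová, A. Neufeld and B. Rudloff, Multi-objective Markov decision process: set-valued Bellman's principle and fixed point perspective, arXiv:2611.12663.

[KLW] V. Kamble, P. Loiseau and J. Walrand, An approximate dynamic programming approach to adversarial online learning, arXiv:1603.04981. Journal version: An approximate dynamic programming approach to repeated games with vector losses, *Operations Research* (2024), doi:10.1287/opre.2022.2334.

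[LS] L. Li and J. S. Shamma, Efficient strategy computation in zero-sum asymmetric repeated games, arXiv:1703.01952.

[MS] G. J. Mailath and L. Samuelson, *Repeated Games and Reputations*, Oxford University Press, 2006.

[S] S. Sorin, *A First Course on Zero-Sum Repeated Games*, Springer, 2002.
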